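\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear,round]{natbib}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{assumption}{Assumption}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\Ir}{\mathcal{I}^{\mathrm{res}}}
\newcommand{\CI}{\mathrm{CI}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}

\title{Data fission without knowing the noise:\\ the exact price of an unknown covariance}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Suppose that a Gaussian vector is to be used twice, first to choose a linear contrast of its mean by an arbitrary method and then to build a confidence interval for that contrast. Data fission \citep{leiner} achieves this by adding noise whose covariance matches that of the data. What does it cost not to know that covariance? We find the exact answer in high dimensions, over all ways of randomizing the data and all intervals. Consider linear regression with $n$ observations, $p\asymp n$ covariates and unknown variance. If selection receives a fraction $a$ of the information, the minimax interval is longer than the classical one by the factor
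\[
\sqrt{\frac{1}{1-a}+2a\,\frac{(2p-n)_+}{n-p}}.
\]
Not knowing the variance is therefore free if and only if $n\ge 2p$, to first order. The same law holds for a smooth parametric covariance estimated from independent residuals, with $p/(n-p)$ replaced by a ratio of Fisher informations. The optimum is attained by a form of fission that hides the level of the added noise from the analyst. The usual plug-in rule, in contrast, undercovers whenever $p/n$ does not vanish. Finally, we prove a finite-sample information inequality for independent folds in any smooth model. It shows that $K$ independent folds can share the information in a regression equally if and only if $n\ge Kp$.
\end{abstract}

\section{Introduction}\label{sec:intro}

Using the same data to choose a question and to answer it invalidates classical confidence intervals (CIs). For Gaussian data there is a simple remedy. Given $Y\sim N(\mu,\sigma^2I_p)$, draw $Z\sim N(0,\sigma^2I_p)$ and form the independent vectors $f(Y)=Y+\tau Z$ and $g(Y)=Y-Z/\tau$. An analyst may examine $f(Y)$ in any way, choose a unit vector $v$, and estimate $v^T\mu$ by $v^Tg(Y)$. \citet{leiner} call this \emph{data fission}. Selection receives the fraction $a=1/(1+\tau^2)$ of the information, and the estimate has variance $\sigma^2/(1-a)$.

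This recipe needs $\sigma$. To see what happens when $\sigma$ is estimated, suppose that $\hat\sigma^2$ is an independent estimate with $m$ degrees of freedom and that we draw $Z\sim N(0,\hat\sigma^2I_p)$. Take $\tau=1$ and $\mu=0$, and let the analyst choose the direction of the fitted values, $v=f(Y)/\|f(Y)\|$. Then
\[
v^Tg(Y)=\frac{\|Y\|^2-\|Z\|^2}{\|f(Y)\|}
\]
is asymptotically normal with variance $\sigma^2(2+p/m)$, not $2\sigma^2$. In a regression, $m=n-p$. The limiting coverage of a nominal 95\% CI is then 89\% when $p=n/2$ and 60\% when $p=0.9n$. Consistency of $\hat\sigma$ is not enough: its error creates a small correlation between the two parts in each of $p$ coordinates, and the analyst can add these up.

Is this a defect of the plug-in rule, or of every possible randomization? \citet{leiner} leave unknown variance in finite samples and in high dimensions as an open problem. It matters most when $p$ is comparable to $n$, since that is where ordinary data splitting runs out of observations. If $n<2p$, at least one part of any split cannot even identify the coefficients. This paper determines the best that any method can do in the high-dimensional regime.

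\subsection{The price of an unknown covariance}

Let the covariance of $Y$ depend on a finite-dimensional parameter, about which an independent vector of residuals is informative. Let $\kappa$ be the largest ratio, over directions in the parameter space, between the information that $Y$ would carry about this parameter if $\mu$ were known and the information that the residuals carry. For a scalar variance, $\kappa=p/m$. Our main result is that the minimax squared length of a post-selection CI, relative to the classical CI for a prespecified contrast, is asymptotically
\begin{equation}\label{eq:price}
\Lambda=\frac1{1-a}+2a(\kappa-1)_+ .
\end{equation}
Theorem~\ref{thm:upper} gives an explicit procedure that attains \eqref{eq:price} and is valid for every selection rule. Theorem~\ref{thm:lower} shows that nothing does better. The lower bound does not assume that the noise is additive or Gaussian, that the two parts are independent, or that the interval is based on an unbiased estimate.

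\subsection{Related work on data fission with unknown noise}

Selection on a randomized response goes back to \citet{tian}, and the independent decomposition above to \citet{rasines} and \citet{leiner}. The latter two papers justify a plug-in variance asymptotically, with $p$ fixed or under further conditions. \citet{neufeld-thin} extend fission to convolution-closed families and compute the correlation caused by a wrong nuisance parameter. \citet{dharamshi-gen} identify sufficiency as the principle behind such decompositions. See \citet{review} for a survey, and \citet{perry} and \citet{ortho} for recent methods that weaken the distributional assumptions.

The closest work is that of \citet{dharamshi-cov}. They prove that a single multivariate Gaussian with an arbitrary unknown covariance cannot be decomposed into independent pieces. They also split replicated data by rotation, and carry out conditional inference with dependent folds. When $n\ge2p$, residuals can serve as the added noise. This idea underlies fixed-design knockoffs \citep{barber} and their reinterpretations by \citet{sarkar} and \citet{li}. To our knowledge, earlier work neither shows that $n\ge 2p$ is necessary for all randomizations nor finds the optimal length below this threshold.

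Two ideas in our lower bound are borrowed. Selecting the direction of the released error is the standard attack in adaptive data analysis; \citet{wang} use it against a restricted class of noise-adding mechanisms. Confounding between a variance and a diffuse mean is a known obstacle to confidence balls \citep{baraud}. Our information inequality uses second derivatives of the likelihood in the manner of \citet{bhatt}.

\paragraph{Outline of the paper.}
Section~\ref{sec:main} presents the procedure and the lower bound. Section~\ref{sec:reg} applies them to linear regression. Section~\ref{sec:exact} turns to exact independence in finite samples, and Section~\ref{sec:conc} concludes. All proofs are in Appendix~\ref{sec:proofs}.

\section{Techniques for fission with an unknown covariance}\label{sec:main}

\subsection{Problem setup}

We observe independent vectors
\begin{equation}\label{eq:model}
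Y\sim N(\mu,\Sigma_\psi)\in\R^p,\qquad R\sim N(0,\Omega_\psi)\in\R^m .
\end{equation}
The mean $\mu\in\R^p$ is unrestricted, and $\psi$ lies in a compact set $\Psi\subset\R^q$. We let $p\to\infty$ with $q$ fixed. The Fisher information about $\psi$ in $Y-\mu$ is
\[
(\I_\psi)_{ij}=\tfrac12\tr\big(\Sigma_\psi^{-1}\,\partial_i\Sigma_\psi\,\Sigma_\psi^{-1}\,\partial_j\Sigma_\psi\big).
\]
The information $\Ir_\psi$ in $R$ is given by the same formula with $\Omega_\psi$ in place of $\Sigma_\psi$. Define
\[
\kappa_\psi=\max_{u\ne0}\frac{u^T\I_\psi u}{u^T\Ir_\psi u},
\]
and let $\Lambda_\psi$ be \eqref{eq:price} with $\kappa=\kappa_\psi$. We write $\|v\|_\psi^2=v^T\Sigma_\psi v$.

\begin{assumption}\label{as:reg}
There are a constant $C$ and a neighborhood $\Psi^+$ of $\Psi$, neither depending on $p$, such that $m\le Cp$ and the following hold on $\Psi^+$. The eigenvalues of $\Sigma_\psi$, $\Omega_\psi$, $\I_\psi/p$ and $\Ir_\psi/p$ lie in $[1/C,C]$. The matrices $\Sigma_\psi$ and $\Omega_\psi$ have continuous first and second derivatives of operator norm at most $C$. In addition, some estimator $\hat\psi=\hat\psi(R)$ satisfies $(\Ir_\psi)^{1/2}(\hat\psi-\psi)\Rightarrow N(0,I_q)$ uniformly over $\Psi$.
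\end{assumption}

\begin{example}
A linear regression with covariance $\sigma^2I_n$ has the form \eqref{eq:model} for every design; see Section~\ref{sec:reg}. A regression with correlated errors has this form when the column space of the design is invariant under all the covariance matrices \citep{kruskal}. If finitely many groups each have their own regression and their own variance, then $\kappa=\max_j p_j/m_j$. Another instance is an unrestricted trend observed at $p$ times in autoregressive noise, together with an independent record of $m$ noise values. In that case $\kappa=p/m+o(1)$.
\end{example}

We now describe the class of methods to be compared. A \emph{scheme} uses $(Y,R)$ and external randomness to release a vector $f\in\R^p$. A \emph{selection rule} is any measurable choice $v=v(f,\xi)\ne0$, where $\xi$ is the analyst's own independent randomness. The scheme then reports an interval $\CI$ for $v^T\mu$. This interval may depend on $v$, on the data, and on everything the scheme has generated. As in data fission, the scheme is told $v$ but not the rule that produced it. Fix $a,\alpha\in(0,1)$. We ask for two properties.
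\begin{itemize}
\item[\textbf{(R)}] The scheme \emph{retains the fraction $a$} for selection. That is, for every sequence of positive semidefinite matrices $K$ of bounded operator norm,
\[
(f-\mu)^TK(f-\mu)\le \tr(K\Sigma_\psi)/a+o_P(p)\qquad\text{uniformly in }(\mu,\psi).
\]
\item[\textbf{(V)}] The scheme is \emph{valid}. That is, $\liminf_p\inf\Prob(v^T\mu\in\CI)\ge1-\alpha$, where the infimum is over $\mu$, $\psi$ and all selection rules.
\end{itemize}
Property (R) says only that $f$ estimates $\mu$ as accurately as a draw from $N(\mu,\Sigma_\psi/a)$ would. A scheme may release more than $f$, since doing so can only make (V) harder to satisfy.

\subsection{Fission with a hidden noise level}

Put $\tau^2=(1-a)/a$ and $\eta=p^{-2/5}$. A \emph{jitter} is a random vector $J$ whose coordinates are independent with density $\cos^2(\pi t/2)$ on $[-1,1]$. The procedure has three steps.
\begin{enumerate}
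\item Draw a jitter $J$, set $\psi^*=\hat\psi+\eta J$, and draw $Z\sim N(0,\Sigma_{\psi^*})$. Release $f=Y+\tau Z$, but keep $\psi^*$ and $\hat\psi$ private.
\item Re-estimate $\psi^*$ from $Z$ by $\tilde\psi=\psi^*+\I_{\psi^*}^{-1}s$, where $s$ is the score of $Z$ at $\psi^*$. Set
\[
g=Y-\tau^{-1}\Sigma_{\hat\psi}\Sigma_{\tilde\psi}^{-1}Z .
\]
\item Given $v$, compute $\hat y_j=\tau^{-1}v^T\partial_j\Sigma_{\hat\psi}\,\Sigma_{\hat\psi}^{-1}Z$ for $j\le q$, and
\begin{equation}\label{eq:Dhat}
\widehat D=\frac{\|v\|_{\hat\psi}^2}{1-a}+\hat y^T\big\{(\Ir_{\hat\psi})^{-1}-\I_{\hat\psi}^{-1}\big\}\hat y .
\end{equation}
Clip $\widehat D$ to the range $[\tfrac12\|v\|^2_{\hat\psi},\ \Lambda_{\hat\psi}\|v\|^2_{\hat\psi}]$, and report $\CI=v^Tg\pm z_{\alpha/2}\widehat D^{1/2}$.
\end{enumerate}
Any of $\hat\psi,\psi^*,\tilde\psi$ that falls outside $\Psi^+$ is replaced by a fixed point of $\Psi$. The probability of this tends to zero.

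\begin{theorem}\label{thm:upper}
Under Assumption~\ref{as:reg}, this scheme satisfies (R) and (V). Moreover, uniformly over $\mu$, $\psi\in\Psi$ and all selection rules,
\[
\sup_t\Big|\Prob\Big(\frac{v^T(g-\mu)}{\widehat D^{1/2}}\le t\ \Big|\ f,\xi\Big)-\Phi(t)\Big|\overset{P}{\longrightarrow}0
\qquad\text{and}\qquad
\E\frac{|\CI|}{\|v\|_\psi}\le 2z_{\alpha/2}\sqrt{\Lambda_\psi}+o(1).
\]
\end{theorem}

The pivot is thus asymptotically normal conditionally on everything that the analyst has seen, although $f$ and $g$ need not be independent.

\begin{remark}[Why estimate a known quantity, and why hide it?]
The scheme knows $\psi^*$, yet step 2 replaces it by an estimate. The estimation error cancels part of the error in $v^Tg$, and this produces the negative term in \eqref{eq:Dhat}. The cancellation also brings in a function of $(f,\psi^*)$. If the analyst knew $\psi^*$, that function would be a conditional bias. The jitter turns it into centered noise. Since $\eta\gg p^{-1/2}$, the jitter is large enough to do this, and since $\eta\to0$, it costs no information to first order.
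\end{remark}

\subsection{No other randomization does better}

\begin{theorem}\label{thm:lower}
Let Assumption~\ref{as:reg} hold, and let $\psi_0$ be an interior point of $\Psi$. Every scheme that satisfies (R) and (V) has
\[
\liminf_{p\to\infty}\ \Lambda_{\psi_0}^{-1/2}\ \sup\ \E\frac{|\CI|}{\|v\|_\psi}\ \ge\ 2z_{\alpha/2},
\]
where the supremum is over $\mu$, all selection rules, and $\|\psi-\psi_0\|\le p^{-1/3}$.
\end{theorem}

The proof uses (R) and (V) only on this shrinking neighborhood of $\psi_0$. A rough prior knowledge of the noise therefore does not help. The same argument gives the lower bound $1/(1-a)$ when the covariance is known. So Gaussian fission is minimax with a known covariance, and the second term of \eqref{eq:price} is exactly the cost of not knowing it.

\section{Application: selective CIs in fixed-design linear regression}\label{sec:reg}

Suppose that the response is $N(X\beta,\sigma^2I_n)$, where $X$ has rank $p<n$. Let $Y$ and $R$ be its coordinates in orthonormal bases of the column space of $X$ and of the orthogonal complement. Then \eqref{eq:model} holds with $m=n-p$, $\Sigma=\sigma^2I_p$ and $\Omega=\sigma^2I_m$. Each projection coefficient of each submodel is a contrast $v^T\mu$, and $\sigma\|v\|$ is its classical standard error.

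The procedure is now elementary. Put $\hat\sigma^2=\|R\|^2/m$, draw $Z\sim N(0,(\hat\sigma^2+\eta J)I_p)$, and release $f=Y+\tau Z$. For a unit vector $v$, the interval before clipping is
\begin{equation}\label{eq:regCI}
v^TY-\frac{p\hat\sigma^2}{\|Z\|^2}\,\frac{v^TZ}{\tau}\ \pm\ z_{\alpha/2}
\sqrt{\hat\sigma^2(1+\tau^{-2})+\frac{2}{\tau^2}\Big(\frac1{n-p}-\frac1p\Big)(v^TZ)^2}.
\end{equation}

\begin{corollary}\label{cor:reg}
Let $p/n$ stay bounded away from $0$ and $1$, and let $\sigma^2$ range over a nondegenerate compact interval in $(0,\infty)$. Among schemes satisfying (R) and (V), the minimax value of $\E\{|\CI|/(\sigma\|v\|)\}$ is
\[
2z_{\alpha/2}\sqrt{\frac1{1-a}+2a\,\frac{(2p-n)_+}{n-p}}+o(1).
\]
It is attained by the clipped form of \eqref{eq:regCI}.
\end{corollary}

For an even split, $a=1/2$, the variance inflation is $\max\{2,\ n/(n-p)\}$. In this model the lower bound uses (R) only with $K=I_p$.

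\begin{remark}[Adaptation to the analyst]
The least favorable rule ranges over arbitrary contrasts, and a restricted analyst may be cheaper to protect. The interval \eqref{eq:regCI} detects this through $v^TZ$. If $v$ always comes from a fixed list of $e^{o(p)}$ unit vectors, then $(v^TZ)^2=o_P(p)$ by a union bound. The interval then has the known-variance length, even when $n<2p$.
\end{remark}

When residuals are scarce, the price diverges.

\begin{proposition}\label{prop:few}
Suppose that $m\ge0$, $p/(m+1)\to\infty$ and $\alpha<1/2$. If a scheme satisfies (R) and (V) for $\sigma^2\in[1,2]$, then for all large $p$ its worst-case expected length for unit contrasts is at least $c\sqrt{p/(m+1)}$. Here $c>0$ depends only on $a$ and $\alpha$.
\end{proposition}

The case $m=0$ is that of a response with an unrestricted mean. There, no randomization satisfying (R) improves on the order $\sqrt p$ of Scheff\'e's simultaneous intervals. Fission with an unknown variance therefore needs residuals, a restriction on the mean, or a restriction on the analyst.

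\section{When can the parts be exactly independent?}\label{sec:exact}

The threshold $n=2p$ also holds in finite samples. This follows from an inequality that is not specific to Gaussian data. Let $X\sim P_\theta$. Suppose that the likelihood ratio has the expansion
\[
\frac{dP_{\theta_0+t}}{dP_{\theta_0}}=1+t^Ts+\tfrac12t^THt+o(\|t\|^2)\qquad\text{in }L^2(P_{\theta_0}),
\]
where $s$ is the score and $H$ is a symmetric random matrix. For a positive semidefinite matrix $A$, let $B_A$ be the residual from the $L^2(P_{\theta_0})$ projection of $\tr(AH)$ onto the coordinates of $s$.

\begin{theorem}\label{thm:exact}
Let $U_1,\dots,U_K$ be generated from $X$ by a randomization that does not depend on $\theta$. Suppose that they are mutually independent for all $\theta$ near $\theta_0$, and let $J_k$ be the Fisher information in $U_k$ at $\theta_0$. Then
\[
4\sum_{k<l}\tr(AJ_kAJ_l)\le \E B_A^2 .
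\]
\end{theorem}

The folds need not determine $X$, so the theorem also covers splits that lose information.

\begin{example}[Binomial data]
For $X\sim\mathrm{Bin}(N,\theta)$ with Fisher information $\I$, we have $\E B_1^2=2(1-1/N)\I^2$. Hence $K$ folds with information $\I/K$ each require $K\le N$. When $N=1$, at most one fold has positive information.
\end{example}

\begin{corollary}\label{cor:exact}
Consider the regression of Section~\ref{sec:reg} with $n\ge p$ and $\sigma$ unknown. If $K$ independent folds each carry information at least $(c/K)\sigma^{-2}I_p$ about $\mu$, then
\[
c^2\Big(1-\frac1K\Big)\le1-\frac pn .
\]
Independent folds with $c=1$ exist if and only if $n\ge Kp$.
\end{corollary}

The analogous problem for skewed or count data is an unknown shape or dispersion. \citet{neufeld-disc} list the two-parameter gamma and negative binomial families among those for which independent fission has not been considered. For a single observation it is impossible, even at a loss of information.

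\begin{proposition}\label{prop:nb}
Let $X$ be gamma or negative binomial, with both parameters ranging over an open set. Suppose that $U_1$ and $U_2$ are generated from $X$ without knowledge of the parameters, and are independent under all of them. Then $U_1$ or $U_2$ has a distribution that does not depend on the parameters.
\end{proposition}

\section{Conclusion}\label{sec:conc}

We have found the minimax length of a CI after arbitrary selection when the noise covariance must be estimated. There is no first-order cost exactly when the residuals are at least as informative about the noise as the block that carries the signal. Beyond that point the cost is given by \eqref{eq:price}, and a small change to data fission attains it.

Theorems~\ref{thm:upper} and~\ref{thm:lower} are asymptotic, and we have not studied how fast the limits are approached. They assume Gaussian errors and residuals that are independent of $Y$. Correlated errors with a general design, covariance models of growing dimension, and sharp constants under sparsity remain open.

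\appendix
\section{Proofs}\label{sec:proofs}

Limits are taken along an arbitrary sequence of parameters and selection rules, which gives the stated uniformity. For matrices, $O(\cdot)$ refers to the operator norm. We repeatedly use two facts. The first is that $\eta^2\sqrt p\to0$ while $\eta\sqrt p\to\infty$. The second is that, for a standard Gaussian vector $x$ and a symmetric matrix $B$,
\[
\Var(b^Tx+x^TBx)=\|b\|^2+2\tr B^2 .
\]

Let $D$ be a function of an observation $\mathcal O$. We write $T\mid\mathcal O\approx N(0,D)$ if, for every $K$,
\[
\sup_{|t|\le K}\big|\E[e^{itT}\mid\mathcal O]-e^{-t^2D/2}\big|\overset P\to0 .
\]
This relation is unaffected by adding $o_P(1)$ to $T$ or to $D$. Suppose that $D$ and $1/D$ are bounded in probability. Then the continuity theorem, applied along almost surely convergent subsequences, gives
$\sup_t|\Prob(T\le t\sqrt D\mid\mathcal O)-\Phi(t)|\to0$ in probability.

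\subsection{A lemma on jittered parameters}

Both main theorems rest on the following version of the Bernstein--von Mises theorem. We prove it by the integration by parts that is familiar from Stein's method.

\begin{lemma}\label{lem:bvm}
Let $\theta=\theta_0+\eta J$ have fixed dimension. Given $\theta$, let $\mathcal O\sim N(m_\theta,\Gamma_\theta)$ have dimension $O(p)$. Suppose that $m_\theta$ is affine with $\|\partial_jm\|=O(\sqrt p)$. Suppose also that $\Gamma_\theta$, $\Gamma_\theta^{-1}$ and the first two derivatives of $\Gamma_\theta$, which are continuous, are $O(1)$. Let $\ell$ be the log-likelihood and $pM$ the Fisher information at $\theta_0$, with $M^{-1}=O(1)$. Put $S=p^{-1/2}\nabla\ell(\theta)$. Then:
\begin{enumerate}
\item[(i)] $\E\sup_{\|u\|\le K}\big|\E[e^{iu^TS}\mid\mathcal O]-e^{-u^TMu/2}\big|\to0$ for every $K$;
\item[(ii)] $\theta=\hat\theta-p^{-1/2}M^{-1}S+o_P(p^{-1/2})$, where $\hat\theta=\theta_0+(pM)^{-1}\nabla\ell(\theta_0)$ is a function of $\mathcal O$.
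\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $\pi$ be the density of $\theta$. It vanishes on the boundary of its support, so $\int\nabla_\theta(e^{iu^TS}\pi e^{\ell})\,d\theta=0$. Dividing by $\sqrt p\int\pi e^\ell$ gives
\[
\E\Big[e^{iu^TS}\Big(S+\frac ip\nabla^2\ell(\theta)\,u+\frac{\nabla\log\pi(\theta)}{\sqrt p}\Big)\ \Big|\ \mathcal O\Big]=0 .
\]
Hence $\varphi(u)=\E[e^{iu^TS}\mid\mathcal O]$ satisfies $\|\nabla\varphi(u)+Mu\,\varphi(u)\|\le(1+\|u\|)\,\omega$, where
\[
\omega=\E\big[\|p^{-1}\nabla^2\ell(\theta)+M\|+p^{-1/2}\|\nabla\log\pi(\theta)\|\ \big|\ \mathcal O\big].
\]
Given $\theta$, each entry of $\nabla^2\ell(\theta)$ is a quadratic polynomial in $\mathcal O$ with variance $O(p)$. The mean of $\nabla^2\ell(\theta)$ is $-pM+O(\eta p)$. Also, $\E\|\nabla\log\pi\|=O(1/\eta)$. Thus $\E\omega\to0$. The derivative of $e^{t^2u^TMu/2}\varphi(tu)$ for $t\in[0,1]$ is at most a constant times $\omega$, uniformly in $\|u\|\le K$. Integrating in $t$ proves (i).

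(ii) The score is
\[
\partial_j\ell(t)=(\partial_jm)^T\Gamma_t^{-1}(\mathcal O-m_t)+\tfrac12(\mathcal O-m_t)^T\Gamma_t^{-1}\partial_j\Gamma_t\,\Gamma_t^{-1}(\mathcal O-m_t)-\tfrac12\tr(\Gamma_t^{-1}\partial_j\Gamma_t).
\]
Given $\theta$, the difference $\nabla\ell(\theta_0)-\nabla\ell(\theta)$ therefore has mean $pM(\theta-\theta_0)+O(\eta^2p)$ and standard deviation $O(\eta\sqrt p)$. Both error terms are $o(\sqrt p)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}

The procedure is equivariant under invertible linear maps of $Y$. We may therefore assume that $\Sigma_\psi=I_p$ and $\|v\|=1$. Write $\varepsilon=Y-\mu$, $B_j=\partial_j\Sigma_\psi$ and $B_w=\sum_jw_jB_j$, and drop the subscript $\psi$. Then $\tr B_w^2=2w^T\I w$.

\paragraph{Step 1: recentering the jitter.}
Given the data, replacing $\psi^*=\hat\psi+\eta J$ by $\psi^*=\psi+\eta J$ changes the law of $\psi^*$ by $O(\|\hat\psi-\psi\|/\eta)=o_P(1)$ in total variation. The joint law of all the variables thus changes by $o(1)$. So do the conditional laws given $(f,\xi)$, on average. We work with the second definition, under which $\psi^*$ is independent of the data.

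Let $\Sigma_*=\Sigma_{\psi^*}=I_p+O(\eta)$, and define
\[
e=f-\mu=\varepsilon+\tau Z,\qquad e'=\varepsilon-\tau^{-1}\Sigma_*^{-1}Z .
\]
Given $\psi^*$, these vectors are jointly Gaussian and uncorrelated. Hence
\[
x=(I_p+\tau^2\Sigma_*)^{-1/2}e,\qquad x'=(I_p+\tau^{-2}\Sigma_*^{-1})^{-1/2}e'
\]
are standard Gaussian, and $x,x',\psi^*,R,\xi$ are mutually independent. Since $I_p+\tau^2\Sigma_*=I_p/a+O(\eta)$, property (R) follows. Solving $e-e'=(\tau I_p+\tau^{-1}\Sigma_*^{-1})Z$ gives
\begin{equation}\label{eq:Z}
Z=\{\sqrt{1-a}\,I_p+O(\eta)\}x-\{\sqrt a\,I_p+O(\eta)\}x',\qquad x=\{\sqrt a\,I_p+O(\eta)\}e,
\end{equation}
where the matrices depend only on $\psi^*$.

\paragraph{Step 2: expanding the error.}
Both $\hat\psi-\psi$ and $\tilde\psi-\psi^*$ are $O_P(p^{-1/2})$. Let $\Delta=(\hat\psi-\psi)-(\tilde\psi-\psi^*)$. Taylor expansion gives
\[
\Sigma_{\hat\psi}\Sigma_{\tilde\psi}^{-1}-\Sigma_*^{-1}=B_\Delta+O_P(\eta p^{-1/2}).
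\]
Since $\|Z\|=O_P(\sqrt p)$, it follows that
\[
v^T(g-\mu)=v^Te'-\tau^{-1}v^TB_\Delta Z+o_P(1).
\]
Put $y_j=a\,v^TB_je$ and $w=\I^{-1}y$. These are functions of $(e,\xi)$, of orders $O_P(\sqrt p)$ and $O_P(p^{-1/2})$. The vector $x'$ is independent of $(v,\psi^*)$. By \eqref{eq:Z}, both $\tau^{-1}v^TB_jZ$ and $\hat y_j$ therefore equal $y_j+o_P(\sqrt p)$. Likewise, $v^Te'=v^Tx'/\sqrt{1-a}+o_P(1)$. Finally, $\tilde\psi-\psi^*=\I^{-1}s+o_P(p^{-1/2})$. Combining these,
\begin{equation}\label{eq:err}
v^T(g-\mu)=\frac{v^Tx'}{\sqrt{1-a}}-y^T(\hat\psi-\psi)+w^Ts+o_P(1).
\end{equation}

Let $Q_j(x)=\tfrac12(x^TB_jx-\tr B_j)$. Given $\psi^*$, the score $s_j$ is a centered quadratic form in $(x,x')$. Changing its matrix by $O(\eta)$ changes it by $O_P(\eta\sqrt p)$. So \eqref{eq:Z} yields
\[
s_j=(1-a)Q_j(x)+aQ_j(x')-a\sqrt{1-a}\;e^TB_jx'+o_P(\sqrt p).
\]
Now apply Lemma~\ref{lem:bvm} with $\mathcal O=e$, $\theta=\psi^*$ and $\Gamma_\theta=I_p+\tau^2\Sigma_\theta$. In this case $pM=(1-a)^2\I$ and $\sqrt p\,S=(1-a)Q(x)+o_P(\sqrt p)$. Substituting into \eqref{eq:err}, we obtain
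\begin{equation}\label{eq:three}
v^T(g-\mu)=\big\{\lambda^Tx'+a\,w^TQ(x')\big\}+\sqrt p\,w^TS-y^T(\hat\psi-\psi)+o_P(1),
\end{equation}
where $\lambda=v/\sqrt{1-a}-a\sqrt{1-a}\,B_we$.

\paragraph{Step 3: the conditional law.}
Given $(e,\xi)$, the three terms in \eqref{eq:three} are independent, because they are functions of $x'$, $\psi^*$ and $R$ respectively. Put $r=w^T\I w=y^T\I^{-1}y$.

For the first term, diagonalize $aB_w$, with eigenvalues $b_k$, and express $\lambda$ in the same basis. The conditional characteristic function is
\[
\prod_k(1-itb_k)^{-1/2}\exp\Big\{-\frac{itb_k}2-\frac{t^2\lambda_k^2}{2(1-itb_k)}\Big\}.
\]
Here $\max_k|b_k|=o_P(1)$, while $\sum_kb_k^2=2a^2r$ and $\|\lambda\|$ are $O_P(1)$. The first term is thus conditionally $\approx N(0,\|\lambda\|^2+a^2r)$. By Lemma~\ref{lem:bvm}(i), the second is $\approx N(0,(1-a)^2r)$. By Assumption~\ref{as:reg}, the third is $\approx N(0,y^T(\Ir)^{-1}y)$.

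We have $e^TB_iB_je=2\I_{ij}/a+o_P(p)$, and hence $\|B_we\|^2=2r/a+o_P(1)$. Also, $a\,v^TB_we=w^Ty=r$. Therefore
\[
\|\lambda\|^2=\frac1{1-a}-2r+2a(1-a)r+o_P(1).
\]
Since $2a(1-a)+a^2+(1-a)^2=1$, adding the three variances gives
\[
v^T(g-\mu)\mid e,\xi\ \approx\ N(0,D),\qquad D=\frac1{1-a}-r+y^T(\Ir)^{-1}y .
\]

\paragraph{Step 4: the length.}
By the Cauchy--Schwarz inequality, $r^2\le a^2\|B_we\|^2=2ar+o_P(1)$. Thus $r\le2a+o_P(1)$. The definition of $\kappa$ gives $y^T(\Ir)^{-1}y\le\kappa r$. Consequently,
\[
2\sqrt2-2-o_P(1)\ \le\ \frac1{1-a}-2a-o_P(1)\ \le\ D\ \le\ \Lambda_\psi+o_P(1).
\]
The expression \eqref{eq:Dhat} equals $D+o_P(1)$, and these bounds show that clipping preserves this. The first claim of the theorem and property (V) follow. After clipping, $\widehat D\le\Lambda_{\hat\psi}\|v\|^2_{\hat\psi}$. The right side is bounded and equals $\Lambda_\psi+o_P(1)$, which proves the bound on the expected length. \qed

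\subsection{Proof of Theorem~\ref{thm:lower}}

Transform $Y$ so that $\Sigma_{\psi_0}=I_p$, and write $\kappa=\kappa_{\psi_0}$. Passing to a subsequence, assume that $\kappa$ converges. Let $u$ attain the maximum that defines $\kappa$. Scale it so that $A=\sum_ju_j\partial_j\Sigma_{\psi_0}$ has $\tr A^2=p$. Then $u$ and $A$ are $O(1)$, and $u^T\Ir_{\psi_0}u=p/(2\kappa)$. For $\psi=\psi_0+hu$, write $\Sigma_h=\Sigma_\psi=I_p+hA+O(h^2)$.

\paragraph{Step 1: a family of analysts.}
Fix $b>0$ and $\nu>1$. For each $\mu$ and each $\theta=(h,\delta,\gamma)\in[-\eta,\eta]^3$, consider the rule
\[
v=\frac{A\zeta}{\|A\zeta\|},\qquad \zeta=(I_p+\delta A)(f-\mu+b\xi_0)+\xi_1 .
\]
Here $\xi_0\sim N(0,I_p)$, and $\xi_1$ is an independent centered Gaussian vector with covariance
\[
\nu I_p+\gamma A-(I_p+\delta A)\Sigma_h(I_p+\delta A)=(\nu-1)I_p+O(\eta).
\]
This matrix is positive definite for large $p$. For fixed $(\mu,\theta)$, the above is a legitimate selection rule. Properties (R) and (V) are uniform, so they continue to hold when we draw $\theta=\eta J$ and, independently, $\mu\sim N(0,p^2I_p)$. Call the resulting joint law $\Prob$.

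Let $\varepsilon=Y-\mu$. Define a second law $\widetilde\Prob$ by drawing $Y\sim N(0,p^2I_p)$ independently of $(\theta,\varepsilon,R)$ and setting $\mu=Y-\varepsilon$. All other variables are generated as before. The total variation distance between $\Prob$ and $\widetilde\Prob$ is at most $\E\|\varepsilon\|/p\to0$. We work under $\widetilde\Prob$ until the last step.

\paragraph{Step 2: what the scheme can know.}
Let $\mathcal O_1$ consist of $Y$, $R$, $\xi_0$ and everything generated by the scheme. Let $\mathcal O=(\mathcal O_1,\zeta)$. Both $v$ and $\CI$ are functions of $\mathcal O$. The vector $W=f-Y+b\xi_0$ is a function of $\mathcal O_1$. Given $(\mathcal O_1,\theta)$, we have $\varepsilon\sim N(0,\Sigma_h)$ and
\begin{equation}\label{eq:zeta}
\zeta=(I_p+\delta A)W+G,\qquad G\sim N(0,\nu I_p+\gamma A),\qquad \Cov(\varepsilon,G)=\Sigma_h(I_p+\delta A).
\end{equation}
The conditional law of $\zeta$ does not involve $h$, so the posterior of $\theta$ given $\mathcal O$ factorizes. The parameter $h$ is informed only by $R$, and $(\delta,\gamma)$ only by $\zeta$ given $W$.

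Put $\rho=\|AW\|^2/p$ and $\bar\rho=\tau^2+2b^2$. Since $f-\mu=(f-Y)+\varepsilon$, property (R) with $K=I_p$ shows that $\|f-Y\|^2$ is at most a constant times $p$, with probability tending to one. Given $h$, the vectors $\varepsilon$, $\xi_0$ and $f-Y$ are independent, so their cross terms are $O_P(\sqrt p)$. Property (R) with $K=A^2$ then gives
\[
\|A(f-Y)\|^2\le p/a-p+o_P(p)=\tau^2p+o_P(p).
\]
Thus, for some constant $C'$, the $\mathcal O_1$-measurable event
\[
\mathcal G=\{\|W\|^2\le C'p,\ \ b^2/2\le\rho\le\bar\rho\}
\]
has probability tending to one.

Apply Lemma~\ref{lem:bvm} twice. For $R$ and the parameter $h$, we have $M=1/(2\kappa)$. For $\zeta$ and the parameter $(\delta,\gamma)$, conditionally on $\mathcal O_1$ and on $\mathcal G$, we have $M=\mathrm{diag}(\rho/\nu,\,1/(2\nu^2))$. We obtain a function $\hat\theta$ of $\mathcal O$ such that, given $\mathcal O$, the vector $\sqrt p(\theta-\hat\theta)$ is asymptotically centered normal with covariance
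\begin{equation}\label{eq:post}
\mathrm{diag}\big(2\kappa,\ \nu/\rho,\ 2\nu^2\big).
\end{equation}

\paragraph{Step 3: the posterior of the target.}
We have $v^T\mu=v^TY-T$, where $T=v^T\varepsilon$. Gaussian conditioning in \eqref{eq:zeta} gives
\[
T=v^T\Sigma_h(I_p+\delta A)(\nu I_p+\gamma A)^{-1}\{\zeta-(I_p+\delta A)W\}+\sqrt{1-1/\nu+O(\eta)}\;N,
\]
where $N$ is standard normal and independent of $(\mathcal O,\theta)$. Let $G_0=\zeta-W$, and expand the first term in $\theta$. The remainder is $O_P(\eta^2\sqrt p)=o_P(1)$, so
\[
T=\frac{v^TG_0}{\nu}+c^T\theta+\sqrt{1-1/\nu}\,N+o_P(1),\qquad
c=\Big(\frac{v^TAG_0}{\nu},\ \frac{v^TA(G_0-W)}{\nu},\ -\frac{v^TAG_0}{\nu^2}\Big).
\]
The vector $c$ is a function of $\mathcal O$. By \eqref{eq:zeta},
\[
\zeta^TA^2G_0=\nu p+o_P(p),\qquad \zeta^TA^2W=\rho p+o_P(p),\qquad \|A\zeta\|^2=(\rho+\nu)p+o_P(p).
\]
Hence
\[
\frac c{\sqrt p}=\frac{(1,\ 1-\rho/\nu,\ -1/\nu)}{\sqrt{\rho+\nu}}+o_P(1).
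\]
Let $T_0=v^TG_0/\nu+c^T\hat\theta$, which is also a function of $\mathcal O$. From \eqref{eq:post} we get $T-T_0\mid\mathcal O\approx N(0,D)$, where
\begin{equation}\label{eq:Dlow}
D=\frac{2\kappa+(\nu-\rho)^2/(\nu\rho)+2}{\rho+\nu}+1-\frac1\nu
=1+\frac1\rho+\frac{2(\kappa-1)}{\rho+\nu}.
\end{equation}
On $\mathcal G$ we have $D\ge D_-$, for the deterministic quantity
\[
D_-=\begin{cases}1+1/\bar\rho+2(\kappa-1)/(\bar\rho+\nu),&\kappa\ge1,\\[2pt] 1+1/\bar\rho-2/\nu,&\kappa<1.\end{cases}
\]
Along a further subsequence, the same case holds for all $p$. In the second case we take $\nu>2$, so that $D_->0$.

\paragraph{Step 4: conclusion.}
An interval of given length has the greatest normal probability when it is centered at the mean. Therefore
\[
\widetilde\Prob(v^T\mu\in\CI)\le\widetilde\E\Big[2\Phi\Big(\frac{|\CI|}{2\sqrt{D_-}}\Big)-1\Big]+o(1).
\]
Both sides are expectations of bounded variables, so the same inequality holds under $\Prob$. The function $\Phi$ is concave on $[0,\infty)$. Jensen's inequality and (V) now give
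\[
\E|\CI|\ge2z_{\alpha/2}\sqrt{D_-}-o(1).
\]
Under the prior, $\|\psi-\psi_0\|=O(\eta)$ and $\|v\|_\psi=1+O(\eta)$. The supremum in the theorem is thus at least $2z_{\alpha/2}\sqrt{D_-}-o(1)$.

Finally, let $b\to0$. Let $\nu\to1$ in the first case and $\nu\to\infty$ in the second. Since $1+\tau^{-2}=1/(1-a)$ and $1/(\tau^2+1)=a$, the quantity $D_-$ tends to $1/(1-a)+2a(\kappa-1)_+$. \qed

\medskip
When the covariance is known, take $A=I_p$ and $h=0$. Then \eqref{eq:Dlow} holds with $\kappa=0$, and letting $\nu\to\infty$ gives $1/(1-a)$.

Corollary~\ref{cor:reg} is the case $\psi=\sigma^2$ of the two theorems. Here $\I=p/(2\sigma^4)$, $\Ir=m/(2\sigma^4)$ and $\tilde\psi=\|Z\|^2/p$.

\subsection{Proof of Proposition~\ref{prop:few}}

Consider $\sigma_0^2=1$ and $\sigma_1^2=1+h$, where $h=c_0/\sqrt{m+1}$. The Kullback--Leibler divergence between the two laws of $R$ is at most $mh^2/4$. We can therefore choose $c_0\le1$, depending only on $\alpha$, so that their total variation distance is at most $(1-2\alpha)/2$.

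For each of the two variances, use the prior on $\mu$ and the law $\widetilde\Prob$ from the preceding proof. Consider the rule $v=\zeta/\|\zeta\|$, where $\zeta=f-\mu+\sqrt{3-\sigma^2}\,\xi$ and $\xi\sim N(0,I_p)$. Write $\zeta=W+G$ with $W=f-Y$. Under either variance, $G\sim N(0,3I_p)$ is independent of the data and of everything the scheme generates. So the two joint laws of these variables and $G$ are within $(1-2\alpha)/2$ in total variation.

Put $T_1=v^TG/3$. Gaussian conditioning gives $v^T\varepsilon=\sigma^2T_1+O_P(1)$. By (R), $\|W\|^2$ is at most a constant times $p$ with probability tending to one. Hence $T_1=\zeta^TG/(3\|\zeta\|)\ge c_1\sqrt p$ with probability tending to one, where $c_1>0$ depends only on $a$.

Choose $L\to\infty$ with $L=o(h\sqrt p)$. Let $\mathcal E_i$ be the event that $\CI$ contains a point within $L$ of $v^TY-\sigma_i^2T_1$. By (V), the event $\mathcal E_i$ has probability at least $1-\alpha-o(1)$ under $\sigma_i$. Under $\sigma_0$, both events therefore occur with probability at least $(1-2\alpha)/2-o(1)$. When they do, $|\CI|\ge hT_1-2L$. The claim follows on returning to $\Prob$. \qed

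\subsection{Proofs of Theorem~\ref{thm:exact} and Corollary~\ref{cor:exact}}

The score of $U_k$ is $s_k=\E[s\mid U_k]$. It has mean zero and covariance $J_k$. Put
\[
F=\sum_{k<l}s_k^TAs_l,\qquad \chi=\sum_{k<l}\tr(AJ_kAJ_l).
\]
By independence, the summands of $F$ are orthogonal and $\E F^2=\chi$. The randomization does not depend on $\theta$, so the likelihood ratio of $(X,U_1,\dots,U_K)$ is that of $X$. In particular, $\E_{\theta_0+t}s_k=J_kt+o(\|t\|)$. Independence under $\theta_0+t$ gives
\[
\E_{\theta_0+t}F=\sum_{k<l}t^TJ_kAJ_lt+o(\|t\|^2).
\]
Comparing this with the expansion of the likelihood ratio, we find
\[
\E[Fs]=0,\qquad \E[FH]=\sum_{k<l}(J_kAJ_l+J_lAJ_k).
\]
Thus $\E[FB_A]=\E[F\tr(AH)]=2\chi$. The Cauchy--Schwarz inequality gives $4\chi^2\le\chi\,\E B_A^2$, which proves the theorem.

For the corollary, take $\theta=(\mu,\sigma^2)$ and rescale so that $\sigma=1$. Let $A$ be the projection onto the coordinates of $\mu$. Then $\tr(AH)=\|\varepsilon\|^2-p$, and the scores are $\varepsilon$ and $(\|\varepsilon\|^2+\|R\|^2-n)/2$. Hence
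\[
\E B_A^2=2p-\frac{(2p)^2}{2n}=2p\Big(1-\frac pn\Big).
\]
The hypothesis gives $\chi\ge\binom K2pc^2/K^2$, and the inequality follows. With $c=1$ it reads $n\ge Kp$.

Conversely, suppose that $n\ge Kp$. Stack $Y$ with $K-1$ disjoint blocks of $p$ coordinates of $R$. Mix these $K$ vectors by an orthogonal $K\times K$ matrix whose first column has all entries equal to $K^{-1/2}$. The result is $K$ independent $N(\mu/\sqrt K,\sigma^2I_p)$ vectors. This is the familiar rotation construction. \qed

\subsection{Proof of Proposition~\ref{prop:nb}}

Let $X'$ be an independent copy of $X$. We first claim that a bounded symmetric function $k(X,X')$ with mean zero under all parameters vanishes almost everywhere.

In the gamma family, $(X+X',\log X+\log X')$ is complete and determines the unordered pair, which proves the claim. A negative binomial variable is Poisson with a gamma rate. The gamma case therefore applies to the conditional mean of $k$ given the two rates. That function is continuous, so it vanishes identically. Its power series then shows that $k=0$.

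Now fix events $A_1$ and $A_2$. Let $\phi_i(x)=\Prob(U_i\in A_i\mid X=x)$ and $\phi_{12}(x)=\Prob(U_1\in A_1,U_2\in A_2\mid X=x)$. By independence, the function
\[
k(x,x')=\phi_1(x)\phi_2(x')+\phi_1(x')\phi_2(x)-\phi_{12}(x)-\phi_{12}(x')
\]
has mean zero under all parameters, and so it vanishes. Fix one parameter value, multiply $k$ by $\{\phi_1(x)-\E\phi_1\}\{\phi_2(x')-\E\phi_2\}$, and integrate. This gives
\[
\Var(\phi_1)\Var(\phi_2)+\Cov(\phi_1,\phi_2)^2=0 .
\]
Hence $\phi_1$ or $\phi_2$ is constant almost everywhere, since all laws in the family have the same null sets. If the law of $U_1$ depends on the parameters, then $\phi_1$ is nonconstant for some $A_1$. In that case $\phi_2$ is constant for every $A_2$, and the law of $U_2$ does not depend on the parameters. \qed

\end{document}
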